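\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\def\Spec{\mathrm{Spec}\,}
\def\Gal{\mathrm{Gal}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\op}{\operatorname}
\newcommand{\rd}{\operatorname{rd}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A finite nonsolvable \'etale fundamental group]{A finite nonsolvable \'etale fundamental group from a zero-free half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical unconditional discriminant bounds cannot limit the degree of a totally complex field whose root discriminant exceeds $22.39$. Using B.~Liu's recent theorem that no Dedekind zeta function vanishes for $\op{Re}s>7/8$, we raise this threshold to $26.89$, with explicit error terms. We deduce, without assuming GRH, that the ring of integers of $\Q(\sqrt{653})$ has \'etale fundamental group $A_5$. This answers a question of Kim and Miller.

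The same bound shows that the real cyclotomic fields of conductors $67$, $71$, $73$, $79$ and $128$ have no nontrivial extension unramified at all places.
\end{abstract}

\maketitle

\section{Introduction}
For a number field $K$, let $K^f_{ur}$ be the largest extension of $K$ in which no finite place ramifies. The group $\Gal(K^f_{ur}/K)$ is the \'etale fundamental group of $\Spec\mathcal O_K$. Its solvable quotients can be studied one class group at a time. To determine the whole group one must also exclude nonabelian simple composition factors of arbitrarily large order. The usual tool is a lower bound for the root discriminant $\rd(K)=|d_K|^{1/[K:\Q]}$, which does not change in an unramified extension. In this way Yamamura \cite{Yamamura} determined the fundamental groups of the imaginary quadratic fields with $|d_K|\le420$. All of them are solvable.

From now on, let $K=\Q(\sqrt{653})$ and let $L$ be the splitting field of
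\[
x^5+3x^3+6x^2+2x+1 .
\]
The compositum $KL$ has degree $120$, and $KL/K$ is an $A_5$-extension unramified at every finite place. Kim \cite{Kim} proved under the generalized Riemann hypothesis (GRH) that $K^f_{ur}=KL$. Further finite nonsolvable examples, also under GRH, are given in \cite{KimKonig}. Kim and Miller \cite{KimMiller} showed unconditionally that $KL$ has class number one. They asked whether GRH can be removed from Kim's theorem as well.

The obstacle is that $\sqrt{653}=25.55\ldots$ exceeds $4\pi e^\gamma=22.38\ldots$, the limit of the classical unconditional bounds \cite{Odlyzko,Poitou}. For abelian extensions, Kim and Miller get around this by exhibiting principal primes, which must split. No such primes are available for a nonabelian extension. So their method does not show that $K^f_{ur}$ has finite degree.

We use information on zeros instead of primes. OpenAI \cite{OpenAI} obtained the zero-free half-plane $\op{Re}s>7/8$ for finite-order Hecke $L$-functions over $\Q(\sqrt{-3})$. Cureton and Thorner obtained $\op{Re}s>31/32$ over every number field (see \cite{Liu}), and Liu \cite{Liu} then reached $7/8$ in the same generality. Applications of such half-planes to class groups appear in \cite{FSW}. The value $7/8$ turns out to be just enough for the question of Kim and Miller.

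\begin{theorem}\label{Main}
We have $K^f_{ur}=KL$. Thus the \'etale fundamental group of the ring of integers of $\Q(\sqrt{653})$ is isomorphic to $A_5$.
\end{theorem}

The finiteness of this group is a special case of the following result.

\begin{theorem}\label{Finite}
Let $k$ be a number field of degree $n$ and signature $(r_1,r_2)$.
\begin{enumerate}
\item If $\rd(k)\le26.89$, then $k^f_{ur}/k$ is finite. In particular, this holds for every quadratic field with $|d_k|\le723$.
\item If $\rd(k)\le83.8^{r_1/n}\,26.89^{2r_2/n}$, then the maximal extension of $k$ unramified at all places, finite and infinite, is finite.
\end{enumerate}
\end{theorem}

The corresponding classical constants are $60.83\ldots$ and $22.38\ldots$.

These results have two limitations. First, they rest on Liu's theorem, which is a preprint and which we quote without reproving. Second, they do not go beyond the consequences of GRH. Proofs of the Riemann hypothesis for Dedekind zeta functions were announced in December 2026; see \cite{ERH}, and \cite{LiuERH} for totally real and CM fields. We have not checked these proofs and do not use them. If the general one is correct, then Theorem \ref{Main} also follows from \cite{Kim}, and Theorem \ref{Finite} from \cite{Odlyzko}. Our contribution is to show that the much weaker half-plane already settles the question.

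\section{Remarks on the results used}
The analytic input is the following.

\begin{theorem}[Liu {\cite[Theorem 17.1]{Liu}}]\label{Half}
For every number field $M$, the function $\zeta_M(s)$ has no zero with $\op{Re}s>7/8$.
\end{theorem}

Liu's boundary is $0.874886\ldots$, slightly smaller than we need. By the functional equation, every nontrivial zero $\rho$ of $\zeta_M$ satisfies
\begin{equation}\label{strip}
\left|\op{Re}\rho-\tfrac12\right|\le\tfrac38 .
\end{equation}
We need this for arbitrary $M$, because it will be applied to a hypothetical extension of $KL$ whose Galois group is unknown.

We also use three unconditional facts about particular fields.

\begin{enumerate}
\item[(F1)] The class number of $KL$ is one \cite[Theorem 1.1]{KimMiller}.
\item[(F2)] The field $L$ is the only $A_5$-extension of $\Q$ in which $653$ is the only ramified prime and has ramification index $2$ (\cite{BK}; see \cite[\S1]{KimMiller}).
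\item[(F3)] Every quintic field has discriminant at least $1609$ in absolute value \cite{Hunter}.
\end{enumerate}

\section{Lower bounds on root discriminants}
For $T>0$, put $b=T/8$ and
\[
E(T)=4T\left(\frac{2\pi^2(1+e^b)}{(b^2+\pi^2)^2}-\frac{b}{b^2+\pi^2}\right).
\]
The value used in our examples is $E(32)=190.1\ldots<191$.

\begin{theorem}\label{Bound}
Let $M$ be a number field of degree $n$ with $r_1$ real places. For every $T>0$,
\[
\log\rd(M)\ \ge\ 3.292+1.137\,\frac{r_1}{n}-\frac{35+30\,r_1/n}{T^2}-\frac{E(T)}{n}.
\]
\end{theorem}

The method is that of Odlyzko, Poitou and Serre \cite{Odlyzko,Poitou}. In their unconditional bounds, a function of positive type is divided by $\cosh(x/2)$ to obtain positivity throughout the critical strip. For the narrower strip \eqref{strip} it suffices to divide by $\cosh(3x/8)$.

\subsection{The test function}
We start from Odlyzko's function
\[
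f(u)=\begin{cases}(1-|u|)\cos\pi u+\dfrac1\pi\sin\pi|u|,&|u|\le1,\\[4pt] 0,&|u|>1.\end{cases}
\]

\begin{lemma}\label{Test}
The function $f$ and its Fourier transform are nonnegative, and $0\le1-f(u)\le\pi^2u^2/2$ for all real $u$. Moreover,
\[
4\int_0^\infty f(x/T)\,e^{x/8}\,dx=E(T).
\]
\end{lemma}

\begin{proof}
We have $f=2\,\phi*\phi$, where $\phi(u)=\cos\pi u$ on $[-\frac12,\frac12]$ and $\phi=0$ elsewhere. Since $\phi$ is even and nonnegative, both positivity statements follow.

On $[0,1]$ we have $f'(u)=-\pi(1-u)\sin\pi u$. Hence $0\le-f'(u)\le\pi^2u$ for all $u\ge0$. Integrating from $f(0)=1$ gives the bounds for $1-f$.

Differentiating again gives $f''+\pi^2f=2\pi\sin\pi u$ on $[0,1]$. We multiply by $e^{bu}$ and integrate by parts twice, using $f(0)=1$ and $f(1)=f'(0)=f'(1)=0$. The result is
\[
b+(b^2+\pi^2)\int_0^1f(u)e^{bu}\,du=\frac{2\pi^2(1+e^b)}{b^2+\pi^2}.
\]
The substitution $x=Tu$ finishes the proof.
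\end{proof}

\subsection{Two integrals}
The main terms can be found in closed form, so no numerical integration is required.

\begin{lemma}\label{Integrals}
Let
\[
I=\int_0^\infty\left(1-\frac1{\cosh\frac{3x}8}\right)\frac{dx}{2\sinh\frac x2},
\qquad
J=\int_0^\infty\frac{dx}{2\cosh\frac x2\,\cosh\frac{3x}8}.
\]
Then
\begin{align*}
I&=\frac13-2\log2-2\sqrt2\,\log(1+\sqrt2)+\frac{16}{3\sqrt3}\log(2+\sqrt3)<0.50932,\\
J&=2\pi\left(\sqrt{2+\sqrt2}-\frac53\right)>1.137.
\end{align*}
\end{lemma}

\begin{proof}
Put $x=8y$ and $c=\cosh y$. We have
\begin{gather*}
\sinh4y=4c(2c^2-1)\sinh y,\qquad \cosh3y=c(4c^2-3),\\
\cosh3y-1=(c-1)(2c+1)^2 .
\end{gather*}
Therefore
\begin{align*}
I&=\int_1^\infty\frac{(2c+1)^2\,dc}{c^2(c+1)(2c^2-1)(4c^2-3)}\\
&=\int_1^\infty\left[\frac1{3c^2}+\left(\frac1c+\frac1{c+1}-\frac{4c}{2c^2-1}\right)-\frac4{2c^2-1}+\frac{32}{3(4c^2-3)}\right]dc .
\end{align*}
The four terms integrate, in order, to the four terms in the statement.

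Next, $J=2\int_{-\infty}^\infty g(y)\,dy$, where $g(y)=1/(\cosh4y\cosh3y)$. Since $g(y+\pi i)=-g(y)$, the number $J$ is $2\pi i$ times the sum of the residues of $g$ in $0<\op{Im}y<\pi$. The four zeros of $\cosh4y$ contribute
\[
\frac1{4i}\left(\frac2{\cos\frac{3\pi}8}+\frac2{\cos\frac\pi8}\right)=\frac{\sqrt{2+\sqrt2}}{i}.
\]
The three zeros of $\cosh3y$ contribute $(-2-1-2)/(3i)$. This gives the formula for $J$.
\end{proof}

\subsection{Application of the explicit formula}
\begin{proof}[Proof of Theorem \ref{Bound}]
Let
\[
F(x)=\frac{f(x/T)}{\cosh\frac{3x}8},\qquad
\Phi(s)=\int_{-\infty}^\infty F(x)e^{(s-1/2)x}\,dx .
\]
The function $F$ is even, nonnegative, twice continuously differentiable and compactly supported, and $F(0)=1$. Weil's explicit formula, in the form given in \cite{Poitou}, states that
\begin{align*}
\log|d_M|={}&n\left(\gamma+\log8\pi-\int_0^\infty\frac{1-F(x)}{2\sinh\frac x2}\,dx\right)
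+r_1\int_0^\infty\frac{F(x)}{2\cosh\frac x2}\,dx\\
&-4\int_0^\infty F(x)\cosh\frac x2\,dx+\sum_\rho\Phi(\rho)\\
&+2\sum_{\mathfrak p}\sum_{m=1}^\infty\frac{\log N\mathfrak p}{N\mathfrak p^{m/2}}F(m\log N\mathfrak p).
\end{align*}
Here $\gamma$ is Euler's constant, $\rho$ runs over the nontrivial zeros of $\zeta_M$, and $\mathfrak p$ runs over the prime ideals of $M$.

The sum over the primes is nonnegative. To treat the zeros, observe that for $s=\frac12\pm\frac38+it$,
\[
\op{Re}\Phi(s)=\int_{-\infty}^\infty F(x)\cosh\frac{3x}8\,\cos tx\,dx
=\int_{-\infty}^\infty f(x/T)\cos tx\,dx\ \ge\ 0
\]
by Lemma \ref{Test}. The function $\op{Re}\Phi$ is harmonic, and it tends to zero uniformly between these two lines as $|t|\to\infty$. It is therefore nonnegative between them. By \eqref{strip}, the sum over the zeros is nonnegative. This is the only use of Theorem \ref{Half}.

It remains to estimate the three integrals. For $x>0$ we have $\cosh\frac{3x}8\ge\frac12e^{3x/8}$. Lemma \ref{Test} gives
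\begin{align*}
\int_0^\infty\frac{1-F(x)}{2\sinh\frac x2}\,dx
&=I+\int_0^\infty\frac{1-f(x/T)}{2\sinh\frac x2\,\cosh\frac{3x}8}\,dx\\
&\le I+\frac{\pi^2}{T^2}\int_0^\infty\frac{x^2e^{-7x/8}}{1-e^{-x}}\,dx
=I+\frac{2\pi^2}{T^2}\sum_{j=0}^\infty\frac1{(j+\frac78)^3}.
\end{align*}
By convexity, the last sum is at most
\[
\left(\tfrac87\right)^3+\left(\tfrac8{15}\right)^3+\left(\tfrac8{23}\right)^3+\int_{27/8}^\infty\frac{du}{u^3}<1.74 .
\]
So the first integral is less than $I+35/T^2$. In the same way,
\[
\int_0^\infty\frac{F(x)}{2\cosh\frac x2}\,dx
\ \ge\ J-\frac{\pi^2}{T^2}\int_0^\infty x^2e^{-7x/8}\,dx\ >\ J-\frac{30}{T^2}.
\]
Finally, $\cosh\frac x2\le e^{x/8}\cosh\frac{3x}8$ for $x\ge0$, so
\[
4\int_0^\infty F(x)\cosh\frac x2\,dx\le E(T).
\]
We divide the explicit formula by $n$ and use Lemma \ref{Integrals}. Since
\[
\gamma+\log8\pi-I>3.80138-0.50932>3.292,
\]
the theorem follows.
\end{proof}

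\begin{proof}[Proof of Theorem \ref{Finite}]
We have $\log26.89<3.292$ and $\log83.8<3.292+1.137$.

In case (1), let $M$ be a finite extension of $k$ in $k^f_{ur}$. Then $\rd(M)=\rd(k)$. For $T\ge6$, the terms of Theorem \ref{Bound} that involve $r_1$ have a nonnegative sum. Hence
\[
\frac{E(T)}{[M:\Q]}\ \ge\ 3.292-\log\rd(k)-\frac{35}{T^2}.
\]
For a fixed large $T$ the right side is positive and independent of $M$. So $[M:\Q]$ is bounded. The statement on quadratic fields holds because $26.89^2>723$.

In case (2), an extension unramified at all places has the same root discriminant and the same ratio $r_1/n$ as $k$. The same argument applies with the terms involving $r_1$ retained.
\end{proof}

\section{The maximal unramified extension of $\Q(\sqrt{653})$}
We can now combine the bound on the degree with (F1)--(F3).

\begin{proof}[Proof of Theorem \ref{Main}]
Let $M=K^f_{ur}$. By Theorem \ref{Finite}, $M$ is a number field. It is Galois over $\Q$ and has root discriminant $\sqrt{653}$. It contains $KL$, so it is totally complex. Theorem \ref{Bound} with $T=32$ gives
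\begin{align*}
\frac{191}{[M:\Q]}&>3.292-\frac{35}{1024}-\frac12\log653\\
&>3.292-0.03418-3.24079=0.01703 .
\end{align*}
Thus $[M:\Q]<11216$. The group $N=\Gal(M/KL)$ therefore has order at most $93$.

Suppose that $N$ is nontrivial. The field $KL$ is totally complex and has class number one by (F1), so $N$ is perfect. Hence $N$ has a nonabelian simple quotient. The only nonabelian simple group of order at most $93$ is $A_5$. So $60$ divides $|N|$, and $N\simeq A_5$.

The group $G=\Gal(M/\Q)$ acts by conjugation on its normal subgroup $N$. This gives a homomorphism
\[
\psi:G\longrightarrow\op{Aut}(N)\simeq S_5
\]
with $\psi(N)=A_5$. Let $L'$ be the fixed field of the kernel of $\psi$. Since $M/K$ is unramified at the finite places, only the prime $653$ can ramify in $L'$, and its ramification index divides $2$. By Minkowski's theorem, the index is exactly $2$. There are two cases.

Suppose first that $\psi(G)=A_5$. Then $L'=L$ by (F2). This is impossible, because $N$ acts trivially on $L$ and nontrivially on $L'$.

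Suppose next that $\psi(G)=S_5$. The quadratic subfield of $L'$ must ramify at $653$. An inertia group at $653$ is therefore generated by an odd involution in $S_5$, that is, by a transposition. Let $k$ be a quintic subfield of $L'$. The ramification at $653$ is tame, and a transposition has four orbits on five points. Hence $|d_k|=653^{5-4}=653$, which contradicts (F3).

We conclude that $N$ is trivial. So $M=KL$ and $\Gal(M/K)\simeq A_5$.
\end{proof}

\begin{corollary}
Let $M/\Q$ be a Galois extension in which no prime other than $653$ ramifies, and suppose that the ramification index of $653$ is $2$. Then $M$ is $K$, $L$ or $KL$.
\end{corollary}

\begin{proof}
By Abhyankar's lemma, $MK/K$ is unramified at the finite places. So $M\subseteq KL$. The proper normal subgroups of $A_5\times C_2$ are $A_5$, $C_2$ and the trivial group.
\end{proof}

\section{Some real cyclotomic fields}
For totally real fields the classical threshold is $4\pi e^{\gamma+1}=60.83\ldots$. The last four fields in the next theorem have larger root discriminant.

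\begin{theorem}
For $m\in\{67,71,73,79,128\}$, the field $\Q(\zeta_m)^+$ has no nontrivial extension unramified at all places.
\end{theorem}

\begin{proof}
Each of these fields has class number one, unconditionally; see \cite{Miller} for the prime conductors and \cite{Linden} for $m=128$. Suppose that one of them has a nontrivial finite extension $M$ unramified at all places. After passing to the normal closure, we may assume that $M/\Q(\zeta_m)^+$ is Galois. Its group is perfect, so
\[
n=[M:\Q]\ge60\cdot\frac{\varphi(m)}2\ge1920 .
\]
The field $M$ is totally real. Theorem \ref{Bound} with $T=32$ gives
\[
\log\rd(M)\ \ge\ 4.429-\frac{65}{1024}-\frac{191}{1920}\ >\ 4.266 .
\]
On the other hand, $\rd(M)=\rd(\Q(\zeta_m)^+)$. For the prime conductors in our list,
\[
\log\rd(\Q(\zeta_m)^+)=\frac{m-3}{m-1}\log m\le\frac{76}{78}\log79<4.258 .
\]
For $m=128$ the logarithm of the root discriminant is $\frac{191}{32}\log2<4.138$. In each case we have a contradiction.
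\end{proof}

\section{Summary of results and concluding remarks}
The zero-free half-plane $\op{Re}s>7/8$ limits the degree of an unramified extension of $KL$ to $93$. The class number theorem of Kim and Miller then leaves $A_5$ as the only possible nontrivial Galois group, and known results on quintic fields exclude it. Thus $\Spec\mathcal O_{KL}$ is simply connected, and $\Spec\mathcal O_K$ has fundamental group $A_5$.

A wider zero-free half-plane would raise the constants of Theorem \ref{Finite} by the same proof. However, no such improvement can carry the method past the GRH constant $8\pi e^\gamma=44.76\ldots$ for totally complex fields. We have not found a way to exclude large simple groups beyond that point, or to produce infinitely many number fields with finite fundamental group. The latter would give infinitely many number fields of class number one, and it remains open.

\end{document}
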